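\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ac}{a^{\rm call}}

\begin{document}

\title[Finitely many assets, L\'evy processes and fractional smoothness]
{On the completion of L\'evy markets by finitely many assets and Malliavin fractional smoothness}
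\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a real L\'evy process. We ask how well all payoffs $f(X_1)$ of a given
class can be approximated in $L_2$ by stochastic integrals with respect to $n$
fixed martingales. For the bounded Borel payoffs the optimal error tends to zero
if and only if $X_1$ has a purely atomic law or the sublevel sets of the real part
of the characteristic exponent are volume doubling, and then European options
suffice. For processes of order $\alpha$ with an exponential moment, the optimal
error for payoffs of fractional smoothness $\theta\in[0,1]$ is of order
$n^{-\alpha(1+\theta)/2}$. One scheme of rolled call options attains this for all
$\theta$, and its rate characterizes the Malliavin Besov spaces. If $\alpha<2$,
$\theta>0$ and there are only $N$ trading dates, the factor $1+\theta$ in the
exponent becomes $1+\theta-(1-\theta)^{N-1}$.
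\end{abstract}
\maketitle

\section{Introduction}

This paper is about the approximation of functionals of a L\'evy process by
stochastic integrals with respect to finitely many martingales. The problem comes
from Stochastic Finance. Suppose that a market is driven, under the pricing
measure, by a real L\'evy process $(X_t)_{t\in[0,1]}$, and that a payoff $f(X_1)$
has to be hedged. If $X$ is a Brownian motion, one asset suffices and the only
error is due to discrete trading. S.~Geiss and Hujo \cite{GH} showed that the
rate of this error characterizes the Malliavin fractional smoothness of $f(X_1)$.
C.~Geiss, S.~Geiss and Laukkarinen \cite{GGL} carried this over to L\'evy
processes, with a restriction that is unavoidable for one asset: what is
approximated is the Galtchouk--Kunita--Watanabe projection of $f(X_1)$, and not
$f(X_1)$ itself. The work of Brod\'en and Tankov \cite{BT}, Rosenbaum and Tankov
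\cite{RT} and Thuan \cite{T} also concerns the discretization of a given
stochastic integral. The remainder orthogonal to all such integrals stays,
however often one trades.

To reduce this remainder one needs more assets. Corcuera, Nualart and Schoutens
\cite{CNS} complete a L\'evy market by infinitely many power-jump assets, using
the representation of \cite{NS}. For a given finite family of options, Cont,
Tankov and Voltchkova \cite{CTV} compute the optimal quadratic hedge. The
numerical studies of He et al.\ \cite{He} and Carr and Wu \cite{CW} indicate that
a few short-dated options remove much of the jump risk. We know of no result that
says in which models finitely many assets serve all payoffs at once, or how the
smallest possible error depends on their number. To answer these questions we
study, for a class $\K$ of payoffs,
\[
 d_n(\K)=\inf_{Y^1,\dots,Y^n}\ \sup_{f\in\K}\ \inf_{\varphi}
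 \Big\|f(X_1)-\E f(X_1)-\int_{(0,1]}\varphi_t\cdot dY_t\Big\|_{L_2},
\]
where $Y^1,\dots,Y^n$ are arbitrary $L_2$-martingales. We obtain the following.
\medskip

(a) Theorem \ref{thm:class} determines all L\'evy processes for which $d_n\to0$
on the class of Borel payoffs bounded by one. With $\psi$ the characteristic
exponent, this happens if and only if $X_1$ has a purely atomic law, or the sets
$\{\operatorname{Re}\psi\le R^2\}$ have finite Lebesgue measure which is doubling
for $R\ge1$. In that case the assets can be chosen as bounded European options.
For example, the normal inverse Gaussian market is approximately complete in this
sense and the variance gamma market is not.
\smallskip

(b) For processes of order $\alpha\in(0,2]$ (Definition \ref{def:order}) and
payoffs of smoothness $\theta\in[0,1]$, Theorem \ref{thm:rate} gives
$d_n\sim n^{-\alpha(1+\theta)/2}$. Here $\theta=0$ stands for all Borel payoffs
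bounded by one. The rate is attained by rolling short-dated calls, in a way that
does not depend on $\theta$.
\smallskip

(c) For compactly supported $f$, the rate of this scheme characterizes
$f(X_1)\in\B^\theta_{2,q}$ (Theorem \ref{thm:besov}). This is a counterpart of
\cite[Theorem 3.6]{GGL} for the whole payoff, with the number of assets in place
of the number of dates.
\smallskip

(d) With $n$ assets and $N$ trading dates, the optimal error for $\alpha<2$ and
$\theta>0$ is $n^{-\frac\alpha2(1+\theta-(1-\theta)^{N-1})+o(1)}$ (Theorem
\ref{thm:dates}). The exponent of continuous trading is thus approached
geometrically fast in $N$.
\medskip

The metric $\sqrt{\operatorname{Re}\psi}$ and its doubling property were used by
Knopova and Schilling \cite{KS} and by Jacob, Knopova, Landwehr and Schilling
\cite{JKLS} to study transition densities. Hedging by superposition of
exponential claims is the method of Hubalek, Kallsen and Krawczyk \cite{HKK}.
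Graded meshes, and lower bounds by averaging over orthonormal systems, are
classical in approximation theory; see \cite{P}.

Section \ref{sec:prel} fixes the setting. Section \ref{sec:general} contains the
classification, and Section \ref{sec:rates} the rates and their relation to Besov
spaces. In Section \ref{sec:ex} we go through the usual models.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$, and $A\sim B$ if $A\lesssim B\lesssim A$.
The constants $c,C>0$ may depend on $X$ and on parameters that are kept fixed.
The Lebesgue measure of $A\subseteq\R$ is $|A|$, and $\jx:=1+|\xi|$. The Fourier
transform is normalized by $g(x)=\int\hat g(\xi)e^{i\xi x}d\xi$, and
$\|g\|_{H^s}^2:=\int\jx^{2s}|\hat g|^2d\xi$.

Scalars are complex. Passing to real and imaginary parts changes the number of
assets and the errors by at most a factor $2$, so the results apply to real
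markets as well. If $\phi_1,\dots,\phi_{2m}$ are orthonormal in a Hilbert space
and $V$ is a subspace with $\dim V\le m$, then Bessel's inequality gives
\begin{equation}\label{eq:bessel}
 \frac1{2m}\sum_{j=1}^{2m}\dist(\phi_j,V)^2\ge\frac12 .
\end{equation}

\subsection{L\'evy processes}
Let $X=(X_t)_{t\in[0,1]}$ be a non-deterministic real L\'evy process with Gaussian
coefficient $\sigma$, L\'evy measure $\nu$ and $\E e^{i\xi X_t}=e^{-t\psi(\xi)}$.
Let $(\F_t)$ be its augmented natural filtration and $L_2:=L_2(\F_1)$. For
$F\in L_2$ we write $F_t:=\E(F|\F_t)$.

Put $H:=\mathbb C\oplus L_2(\nu)$, where the first summand is dropped if
$\sigma=0$. By the representation theorem, $F-\E F$ is the sum of a stochastic
integral with respect to the Brownian motion and one with respect to the
compensated jump measure. The pair of integrands is a predictable $H$-valued
process $Z^F$, and $\|F-\E F\|_{L_2}^2=\E\int_0^1\|Z^F_t\|_H^2dt$. It\^o's formula
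gives
\begin{equation}\label{eq:kernel}
 Z^{\exp(i\xi X_1)}_t=e^{i\xi X_{t-}}e^{-(1-t)\psi(\xi)}u_\xi,\qquad
 u_\xi:=(i\sigma\xi,\;x\mapsto e^{i\xi x}-1)\in H .
\end{equation}
We let
\[
 \rho(\xi):=\|u_\xi\|_H=\sqrt{2\operatorname{Re}\psi(\xi)}
 \quad\text{and}\quad B(R):=\{\xi\in\R:\rho(\xi)\le R\}.
\]
Then $\|u_\xi-u_\eta\|_H=\rho(\xi-\eta)$, and $\rho$ is continuous, even and
subadditive. It is bounded if and only if $\sigma=0$ and $\nu(\R)<\infty$, in
which case $\rho^2\le4\nu(\R)$. Standard facts on L\'evy processes can be found in
\cite{S}.

\subsection{Besov spaces}
Let $J_jF$ be the projection of $F$ onto the $j$-th It\^o chaos. The space
$\DD_{1,2}$ is defined by
$\|F\|_{\DD_{1,2}}^2:=\sum_{j\ge0}(j+1)\|J_jF\|_{L_2}^2<\infty$. As in \cite{GGL},
\[
 \B^\theta_{2,q}:=(L_2,\DD_{1,2})_{\theta,q}\quad(0<\theta<1,\ 1\le q\le\infty),
 \qquad \B^1_{2,2}:=\DD_{1,2}.
\]
We write $K(u,F)$ for the $K$-functional of this couple. Since the couple
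consists of weighted $\ell_2$-spaces,
$K(u,F)^2\sim\sum_j\min\{1,u^2(j+1)\}\|J_jF\|^2_{L_2}$.

If $X$ is square integrable and $F=f(X_1)\in L_2$, then the chaos kernels of $F$
do not depend on the time variables \cite[Lemma 4.2]{GGL}. Hence
$\|F_t\|_{L_2}^2=\sum_jt^j\|J_jF\|_{L_2}^2$, and so
\begin{equation}\label{eq:K}
 K(\sqrt h,F)^2\sim h\|F\|_{L_2}^2+\|F-F_{1-h}\|_{L_2}^2,\qquad 0<h\le1 .
\end{equation}

\subsection{The approximation problem}
Let $\mathcal T_N$ be the set of deterministic time-nets $0=t_0<\dots<t_{N'}=1$
with $N'\le N$. We also use the infinite dyadic net
$\tau^{\rm dy}:=(1-2^{-k})_{k\ge0}$. For a given net we put
\[
 \delta_k:=t_k-t_{k-1},\qquad h_k:=1-t_k,\qquad \Delta_k:=X_{t_k}-X_{t_{k-1}} .
\]

\begin{definition}
For $F\in L_2$, assets $Y=(Y^1,\dots,Y^n)\in(L_2)^n$ and a net $\tau$ let
\[
 a^{(k)}(F;Y,\tau):=\inf_v\Big\|F_{t_k}-F_{t_{k-1}}
 -\sum_{i=1}^nv^i(Y^i_{t_k}-Y^i_{t_{k-1}})\Big\|_{L_2},
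\]
where the $v^i$ are bounded and $\F_{t_{k-1}}$-measurable. Moreover,
\[
 a(F;Y,\tau)^2:=\sum_k a^{(k)}(F;Y,\tau)^2,\qquad
 a(F;Y):=\inf_{N,\ \tau\in\mathcal T_N}a(F;Y,\tau).
\]
For a class $\K$ of payoffs we let
\begin{align*}
 d_n(\K)&:=\inf_{Y\in(L_2)^n}\ \sup_{f\in\K}a(f(X_1);Y),\\
 d_{n,N}(\K)&:=\inf_{Y\in(L_2)^n,\ \tau\in\mathcal T_N}\ \sup_{f\in\K}a(f(X_1);Y,\tau).
\end{align*}
The class of Borel functions with $|f|\le1$ is denoted by $\K_0$.
\end{definition}

By truncation, unbounded $v$ may be used whenever the gain of the period is in
$L_2$. By orthogonality of martingale increments, $a(F;Y,\tau)$ and $a(F;Y)$ are
the distances of $F-\E F$ from the corresponding linear spaces of gains. They are
therefore seminorms in $F$, bounded by $\|F\|_{L_2}$. Since $F_t\to F$ in $L_2$ as
$t\uparrow1$, we have $a(F;Y)\le a(F;Y,\tau^{\rm dy})$. The next lemma is standard
and shows that $a(F;Y)$ is the error of continuous trading.

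\begin{lemma}\label{lem:dist}
With $V_t:=\operatorname{span}\{Z_t^{Y^1},\dots,Z_t^{Y^n}\}\subseteq H$ one has
\[ a(F;Y)^2=\E\int_0^1\dist(Z_t^F,V_t)^2\,dt .\]
\end{lemma}

\begin{proof}
The integrand of every gain takes its values in $V_t$, which gives ``$\ge$''. The
projection of $Z^F_t$ onto $V_t$ is $\sum_i\varphi^i_tZ_t^{Y^i}$ with predictable
$\varphi$, by the Gram--Schmidt procedure. Replace $\varphi$ by
$\varphi\one_{\{|\varphi|\le m\}}$, and approximate this process by bounded simple
ones in $L_2$ of the finite measure $\sum_i\|Z^{Y^i}_t\|_H^2\,dt\,d\PP$. Letting
$m\to\infty$ gives ``$\le$''.
\end{proof}

\section{Approximation for general L\'evy processes}\label{sec:general}

No moment assumption is made in this section.

\begin{theorem}\label{thm:class}
The following assertions are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $\lim_{n\to\infty}d_n(\K_0)=0$.
\item For each $\eps>0$ there are finitely many bounded Borel functions $g_i$ such
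that $Y=(g_i(X_1))_i$ satisfies $\sup_{f\in\K_0}a(f(X_1);Y)\le\eps$.
\item One of the following two conditions holds:
\begin{enumerate}
\item[{\rm(A)}] $\sigma=0$, and $\nu$ is finite and purely atomic;
\item[{\rm(D)}] there is a $C$ with $|B(2R)|\le C|B(R)|<\infty$ for all $R\ge1$.
\end{enumerate}
\end{enumerate}
If $\rho$ is unbounded and {\rm(D)} fails, then $d_n(\K_0)\ge1/20$ for all $n$.
\end{theorem}

Condition (A) says that $X_1$ has a purely atomic law. For the proof we need the
following consequence of (D).

\begin{lemma}\label{lem:planch}
Assume {\rm(D)}. Then $I:=\int e^{-\rho(\xi)^2/4}d\xi<\infty$, and for
$t\in[\frac12,1]$ the variable $X_t$ has a density bounded by $I/2\pi$. If
$\hat f$ is continuous with compact support and $\Phi_h(\xi)$ is a locally bounded
Borel function of $(h,\xi)$ with values in a separable Hilbert space, then
\begin{multline*}
 \E\int_0^1\Big\|\int\hat f(\xi)e^{i\xi X_{1-h}}e^{-h\psi(\xi)}\Phi_h(\xi)d\xi\Big\|^2dh\\
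 \le2I\,\|\hat f\|_2^2\ \sup_{\xi}\int_0^1e^{-h\rho(\xi)^2/2}\|\Phi_h(\xi)\|^2dh .
\end{multline*}
\end{lemma}

\begin{proof}
By (D), $|B(R)|$ grows at most polynomially, so $I<\infty$. Fourier inversion
gives the bound on the density. For $h\le\frac12$ this bound and Plancherel's
theorem show that the expected squared norm is at most
$I\int|\hat f|^2e^{-h\rho^2}\|\Phi_h\|^2d\xi$. For $h>\frac12$ the Cauchy--Schwarz
inequality bounds the squared norm by
$\|\hat f\|_2^2\int e^{-\rho^2/4}e^{-h\rho^2/2}\|\Phi_h\|^2d\xi$. It remains to
integrate in $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The implication (ii)$\Rightarrow$(i) is clear.
\smallskip

\underline{(A)$\Rightarrow$(ii)}: Take a finite set $A$ with
$\PP(X_1\notin A)\le\eps^2$ and the payoffs $\one_{\{x\}}$, $x\in A$. They
replicate $(f\one_A)(X_1)$ statically.
\smallskip

\underline{(D)$\Rightarrow$(ii)}: A frequency $\xi$ has to be hedged only while the
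time to maturity is of the order $\rho(\xi)^{-2}$. We choose boundedly many
frequencies at each scale, and put frequencies from far apart scales into one
option.

(a) Fix $\eps\in(0,\frac12)$. For $j\ge0$ put $R_j:=2^j\eps$ and
\[
 A_j:=\{R_j\le\rho<2R_j\},\qquad
 W_j:=\{h\in(0,1):\eps^2/4\le hR_j^2\le\eps^{-2}\}.
\]
Each $h$ lies in at most $M_0=M_0(\eps)$ of the sets $W_j$. The $A_j$ are
non-empty, since $\rho$ is continuous and, by (D), unbounded. A subset of $A_j$
with mutual $\rho$-distances greater than $\eps R_j$ has at most
$|B(3R_j)|/|B(\eps R_j/2)|$ points. This ratio is finite for each $j$, and by (D)
it is bounded by an integer $M=M(\eps)$. Taking maximal such subsets, we find
$\eta_{j,1},\dots,\eta_{j,M}\in A_j$ (repetitions allowed) and a Borel partition
$(A_{j,m})_{m\le M}$ of $A_j$ with $\rho(\xi-\eta_{j,m})\le\eps R_j$ on $A_{j,m}$.

(b) For an integer $L\ge1$ we use the $LM$ bounded payoffs
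\[
 g_{l,m}(x):=\sum_{j\ge0,\ j\equiv l\ ({\rm mod}\ L)}2^{-j/2}e^{i\eta_{j,m}x},
 \qquad 0\le l<L,\ 1\le m\le M .
\]
Their integrands are obtained termwise from \eqref{eq:kernel}. Let $h\in W_j$ and
$l\equiv j$. Divide the integrand of $g_{l,m}(X_1)$ at time $1-h$ by the
coefficient of its $j$-th term. This gives
\[ u_{\eta_{j,m}}+w_{j,m}(h)\in V_{1-h}, \]
where $w_{j,m}(h)$ collects the terms with indices $j+rL$, $r\ne0$. Because
$h\rho(\eta_{j,m})^2\le4\eps^{-2}$ and $hR_{j+rL}^2\ge4^{rL}\eps^2/4$, we have
\[
 \|w_{j,m}(h)\|_H\le\omega_LR_j,\qquad
 \omega_L:=2e^{2/\eps^2}\sum_{r\in\mathbb Z\setminus\{0\}}2^{rL/2}\exp(-4^{rL}\eps^2/8).
\]
Since $\omega_L\to0$ as $L\to\infty$, we can fix $L$ with
$2M_0M\omega_L^2\le\eps^2$.

(c) Let $\hat f$ be continuous with compact support, and put
\[
 c_{j,m}(h):=\one_{W_j}(h)\int_{A_{j,m}}\hat f(\xi)e^{i\xi X_{1-h}}e^{-h\psi(\xi)}d\xi .
\]
We subtract $\sum_{j,m}c_{j,m}(h)(u_{\eta_{j,m}}+w_{j,m}(h))\in V_{1-h}$ from
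$Z^{f(X_1)}_{1-h}$. By \eqref{eq:kernel}, two terms remain for almost all
$(h,\omega)$.

The first is the integral in Lemma \ref{lem:planch} with
$\Phi_h(\xi)=u_\xi-\one_{W_j}(h)u_{\eta_{j,m}}$ on $A_{j,m}$ and
$\Phi_h(\xi)=u_\xi$ on $\{\rho<\eps\}$. Let $\xi\in A_j$. For $h\in W_j$ we have
$\|\Phi_h(\xi)\|\le\eps\rho(\xi)$. For $h\notin W_j$ we have
$\|\Phi_h(\xi)\|=\rho(\xi)$, and $h\rho(\xi)^2$ is less than $\eps^2$ or greater
than $\eps^{-2}$. Therefore
\[
 \int_0^1e^{-h\rho(\xi)^2/2}\|\Phi_h(\xi)\|^2dh
 \le2\eps^2+\eps^2+2e^{-1/(2\eps^2)}\le7\eps^2 .
\]
This bound is trivially true for $\rho(\xi)<\eps$ as well.

The second term is $-\sum_{j,m}c_{j,m}w_{j,m}$. Its squared norm is at most
$M_0M\omega_L^2\sum_{j,m}R_j^2|c_{j,m}(h)|^2$. To the last sum we apply Lemma
\ref{lem:planch} with values in $\ell_2$, taking for $\Phi_h(\xi)$ on $A_{j,m}$ the
$(j,m)$-th unit vector times $R_j\one_{W_j}(h)$. The supremum in the lemma is then
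at most $2$. By Lemma \ref{lem:dist},
\[
 a(f(X_1);Y)^2\le4I\|\hat f\|_2^2\,(7\eps^2+2M_0M\omega_L^2)\le32I\eps^2\|\hat f\|_2^2 .
\]
As $X_1$ has a bounded density, this extends to all $f\in L_2(\R)$. Cutting
$f\in\K_0$ at $\pm T$ gives
$a(f(X_1);Y)\le C\eps\sqrt T+\PP(|X_1|>T)^{1/2}$, with $C$ independent of $\eps$
and $T$. Choose $T$ large and then $\eps$ small.
\smallskip

\underline{(i)$\Rightarrow$(iii), $\rho$ unbounded}: We only assume that
$d_n(\K_0)<1/20$ for some $n$, and prove (D). By Lemma \ref{lem:dist} there are $n$
assets such that, for all $\xi$,
\begin{equation}\label{eq:char}
 a(e^{i\xi X_1};Y)^2=\E\int_0^1e^{-h\rho(\xi)^2}\dist(u_\xi,V_{1-h})^2dh
\end{equation}
is at most $1/400$. Let $R\ge1$ and let $S\subseteq B(R)$ be finite, with mutual
$\rho$-distances greater than $R/2$. Restrict the integral to $h\le R^{-2}$ and
average over $S$. Since $e/400<1/128$, we find a space $V\subseteq H$ of dimension
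at most $n$ for which the average of $\dist(u_\xi,V)^2$ over $S$ is at most
$R^2/128$. So at least half of the $u_\xi$, $\xi\in S$, lie within $R/8$ of $V$.
Their projections onto $V$ have norm at most $R$ and mutual distances greater than
$R/4$. Comparing volumes in $V$ gives $\#S\le2\cdot9^{2n}$. Hence, for all $R\ge1$,
the set $B(R)$ is covered by $2\cdot9^{2n}$ translates of $B(R/2)$.

It remains to show that $|B(1)|<\infty$. For this we use that an unbounded
approximate subgroup of $\R$ is relatively dense, which is due to Fish \cite{F}.
The argument is short. There is a $T$ with
$B(1)+B(1)\subseteq B(2)\subseteq[-T,T]+B(1)$. If $B(1)$ were unbounded, it would
contain some $\zeta>T$. For each $\xi\in B(1)$ there would then be a
$\xi'\in B(1)$ with $\xi'-\xi\in[\zeta-T,\zeta+T]$. By iteration and symmetry,
every real number would lie within $\zeta+T$ of $B(1)$. This gives
$\rho\le1+\max_{|\xi|\le\zeta+T}\rho(\xi)$, a contradiction.
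\smallskip

\underline{(i)$\Rightarrow$(iii), $\rho$ bounded}: Now $\sigma=0$ and $\nu$ is
finite. Let $\nu_c$ be its non-atomic part. Let $V\subseteq H$ be
finite-dimensional, and let $(v_l)$ be an orthonormal basis of the subspace of
$L_2(\nu_c)$ spanned by $V$ and the constants. Then
\[
 \dist(u_\xi,V)^2\ge\nu_c(\R)-\sum_l\Big|\int e^{i\xi x}\overline{v_l(x)}\,\nu_c(dx)\Big|^2 .
\]
The finite measures $\overline{v_l}\nu_c$ have no atoms. By Wiener's lemma, the
mean of the last sum over $\xi\in[-T,T]$ tends to zero as $T\to\infty$. Fatou's
lemma and the identity \eqref{eq:char} give
\begin{equation}\label{eq:cp}
 d_n(\K_0)^2\ge e^{-4\nu(\R)}\nu_c(\R)\qquad\text{for all }n .
\end{equation}
So (i) forces $\nu_c=0$.
\end{proof}

\section{Approximation rates and fractional smoothness}\label{sec:rates}

\subsection{Preparations}

\begin{definition}\label{def:order}
The process $X$ is \emph{of order} $\alpha\in(0,2]$ if $\E e^{9\kappa|X_1|}<\infty$
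for some $\kappa>0$ and one of the following holds:
\begin{enumerate}[{\rm(i)}]
\item $\alpha<2$, $\sigma=0$, and $\nu$ has a density comparable to
$|x|^{-1-\alpha}$ on some set $\{0<|x|\le x_0\}$;
\item $\alpha=2$, $\sigma>0$, and $\nu$ dominates a positive multiple of the
Lebesgue measure on some interval.
\end{enumerate}
We fix such a $\kappa$ and let, for $\theta\in(0,1]$,
\[ \K_\theta:=\{x\mapsto\cosh(\kappa x)g(x):\ \|g\|_{H^{\alpha\theta/2}}\le1\}. \]
\end{definition}

Throughout this section $X$ is of order $\alpha$. In both cases $\nu(dx)\ge c\,dx$
on a non-degenerate compact interval $J_0\not\ni0$. Moreover,
$\rho(\xi)^2\lesssim|\xi|^\alpha$ and $1+\rho(\xi)^2\sim\jx^\alpha$.

The weight $\cosh$ serves to include payoffs that do not decay. Each
$f\in\K_\theta$, $\theta\in[0,1]$, is the mean of the two functions
$e^{\pm\kappa x}g(x)$, where $\|g\|_{H^{\alpha\theta/2}}\lesssim1$. Also,
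\begin{equation}\label{eq:test}
 c\,\jx^{-\alpha\theta/2}e^{i\xi\cdot}\in\K_\theta\qquad\text{for all }\xi\in\R .
\end{equation}
We write $e^\lambda_\xi(x):=e^{(i\xi+\lambda)x}$.

\begin{lemma}\label{lem:facts}
For $|\lambda|\le\kappa$, $h\in[0,1]$ and $t\in[\frac12,1]$ the following holds.
\begin{enumerate}[{\rm(i)}]
\item $|\E e^\lambda_\xi(X_h)|^2\lesssim e^{-ch\jx^\alpha}$ and
$e^{2\lambda y}\,\PP(X_t\in dy)\lesssim dy$.
\item $\inf_{z\in\mathbb C}\E\big[e^{2\lambda X_h}|e^{i\xi X_h}-z|^2\big]\lesssim h\jx^\alpha$.
\item $\E\big[e^{8\kappa|X_h|}X_h^{2p}\big]\lesssim h$ for each integer $p\ge1$.
\item The density $p_t(y)$ of $X_t$ is continuous and positive on
$[\frac12,1]\times\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|\mu|\le8\kappa$, the Esscher transform with density
$e^{\mu X_1}/\E e^{\mu X_1}$ turns $X$ into a L\'evy process with the same $\sigma$
and with L\'evy measure $e^{\mu x}\nu(dx)$. This process has all moments, and its
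function $\rho_\mu$ satisfies $1+\rho_\mu^2\sim\jx^\alpha$ uniformly in $\mu$. Now
(i) follows with $\mu=\lambda$, and with $\mu=2\lambda$ and Fourier inversion. The
left side of (ii) equals
$\E e^{2\lambda X_h}\,(1-e^{-h\rho_{2\lambda}(\xi)^2})$. For (iii) take
$\mu=\pm8\kappa$ and note that the moments are polynomials in $h$ without constant
term.

For (iv), Fourier inversion gives continuity for all $t>0$. The support of
$X_{t/2}$ is $\R$, since $X$ has as an independent summand either a Brownian motion
or a compound Poisson process whose jumps fill an interval on each side of zero. So
$p_{t/2}$ is positive on a dense open set, and hence $p_t=p_{t/2}*p_{t/2}>0$.
\end{proof}

The next lemma shows that $\theta$ is the Malliavin smoothness. In particular, for
compactly supported $f$ and $\theta\in(0,1]$ it gives that
$f(X_1)\in\B^\theta_{2,2}$ if and only if a non-zero multiple of $f$ belongs to
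$\K_\theta$.

\begin{lemma}\label{lem:Kf}
If $f\in L_2(\R)$ vanishes outside $[-L,L]$, then, with constants depending on $L$,
\[
 K(\sqrt h,f(X_1))^2\sim\int|\hat f(\xi)|^2\min\{1,h\jx^\alpha\}\,d\xi,\qquad0<h\le1 .
\]
\end{lemma}

\begin{proof}
Let $F=f(X_1)$. We have $\|F\|_{L_2}\sim\|f\|_2$, so we may assume $h\le\frac12$.
If $U,U'$ are independent copies of $X_h$, then
\[
 2\|F-F_{1-h}\|_{L_2}^2=\E\int|f(y+U)-f(y+U')|^2p_{1-h}(y)\,dy .
\]
Without the factor $p_{1-h}$ the right side equals
$D:=4\pi\int|\hat f|^2(1-e^{-h\rho^2})d\xi$. So the left side is $\lesssim D$. On
the event $\{|U|,|U'|\le1\}$ only $|y|\le L+1$ contributes, and there
$p_{1-h}\ge c$. The complementary event has probability $\lesssim h$. So the left
side is at least $c(D-Ch\|f\|_2^2)$. Now use \eqref{eq:K} and
$h+1-e^{-h\rho^2}\sim\min\{1,h\jx^\alpha\}$.
\end{proof}

The upper bounds are reduced to a deterministic problem as follows. Given $Y$ and
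$\tau$, call a finite-dimensional space $G_k\subseteq L_2(\PP_{\Delta_k})$
\emph{attainable} if it contains the constants and, for each $\phi\in G_k$, the
variable $\phi(\Delta_k)-\E\phi(\Delta_k)$ is a combination of the increments
$Y^i_{t_k}-Y^i_{t_{k-1}}$ with $\F_{t_{k-1}}$-measurable coefficients.

\begin{lemma}\label{lem:period}
Let $|\lambda|\le\kappa$, $g\in L_2(\R)$ and $F=e^{\lambda X_1}g(X_1)$. Let $G_k$ be
attainable and put
$m_k(\xi):=e^{-ch_k\jx^\alpha}\dist_{L_2(\PP_{\Delta_k})}(e_\xi^\lambda,G_k)^2$,
with $c$ from Lemma \ref{lem:facts}. Then $\|F\|_{L_2}\lesssim\|g\|_2$,
\[
 a^{(1)}(F;Y,\tau)\lesssim\int|\hat g|\sqrt{m_1}\,d\xi,\quad\text{and}\quad
 a^{(k)}(F;Y,\tau)^2\lesssim\int|\hat g|^2m_k\,d\xi\ \text{ if }t_{k-1}\ge\tfrac12 .
\]
\end{lemma}

\begin{proof}
The first claim is contained in Lemma \ref{lem:facts}(i). It allows us to assume
that $\hat g$ has compact support. Then
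\[
 F_{t_k}=\int\hat g(\xi)\,\E e^\lambda_\xi(X_{h_k})\;
 e_\xi^\lambda(X_{t_{k-1}})\,e_\xi^\lambda(\Delta_k)\,d\xi .
\]
Replace the last factor by $(\Pi e^\lambda_\xi)(\Delta_k)$, where $\Pi$ is the
orthogonal projection onto $G_k$. The conditional mean given $\F_{t_{k-1}}$ is
unchanged, because $G_k$ contains the constants. After subtracting this mean, the
new variable is a gain. Hence
\[
 a^{(k)}(F;Y,\tau)^2\le\E\Big[e^{2\lambda X_{t_{k-1}}}
 \Big\|\int\hat g(\xi)e^{i\xi X_{t_{k-1}}}\Phi(\xi)d\xi\Big\|^2_{L_2(\PP_{\Delta_k})}\Big],
\]
where $\Phi(\xi):=\E e^\lambda_\xi(X_{h_k})\,(e_\xi^\lambda-\Pi e_\xi^\lambda)$
satisfies $\|\Phi\|^2\lesssim m_k$. For $k=1$ use $X_0=0$ and the triangle
inequality. For $t_{k-1}\ge\frac12$ use Lemma \ref{lem:facts}(i) and Plancherel's
theorem.
\end{proof}

\subsection{Rolled calls}
We use the dyadic net, so that $\delta_k=h_k=2^{-k}$, and the graded set of $4n-1$
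points
\[
 \Lambda_n:=\{\pm(j/n)^2:0\le j\le n\}\cup\{\pm n/j:1\le j\le n\}.
\]
Let $b_k$ be a median of $\Delta_k$ and $\ell_k:=\min\{1,n\delta_k^{1/\alpha}\}$. In
the $k$-th period we trade the calls on $X$ with maturity $t_k$ and strikes in
$X_{t_{k-1}}+b_k+\ell_k\Lambda_n$. Formally, the assets are
\[
 Y^x:=\sum_{k\ge1}\Big[(\Delta_k-b_k-\ell_kx)^+-\E(\Delta_k-b_k-\ell_kx)^+\Big],
 \qquad x\in\Lambda_n .
\]
The series converges in $L_2$, since its terms are independent and have variance at
most $\operatorname{Var}\Delta_k$. We put
$\ac_n(F):=a(F;(Y^x)_{x\in\Lambda_n},\tau^{\rm dy})$.

\begin{proposition}\label{prop:jackson}
For $|\lambda|\le\kappa$ and $g\in L_2(\R)$,
\[
 \ac_n\big(e^{\lambda X_1}g(X_1)\big)^2\lesssim
 n^{-\alpha}\int|\hat g(\xi)|^2\min\{1,\jx/n\}^\alpha\,d\xi .
\]
\end{proposition}

\begin{proof}
The right side is at least $n^{-2\alpha}\|\hat g\|_2^2$, so we may assume that $n$
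is large. The span $G_k$ of the constants and of the functions
$(\,\cdot-b_k-\ell_kx)^+$, $x\in\Lambda_n$, is attainable. In (a) and (b) we drop
the index $k$.

(a) Let $Q(dx):=e^{8\kappa|x|}\PP(\Delta\in dx)$ and $T(x):=|x-b|/\ell$. We have
$|b|\le|\E\Delta|+\sqrt{\operatorname{Var}\Delta}\lesssim\sqrt\delta$. So Lemma
\ref{lem:facts}(iii) gives
\begin{equation}\label{eq:mom}
 \int\big[(x-b)^2+(x-b)^8\big]Q(dx)\lesssim\delta .
\end{equation}
We claim that
\begin{equation}\label{eq:tail}
 \int\min\{1,(x-b)^2/r^2\}\,Q(dx)\lesssim\delta r^{-\alpha}\qquad\text{for all }r>0 .
\end{equation}
On $\{|x-b|>1\}$ the integrand is at most $(x-b)^2r^{-\alpha}$, and \eqref{eq:mom}
applies. On $\{|x-b|\le1\}$ the weight in $Q$ is bounded. If $\Delta'$ is an
independent copy of $\Delta$, then
$\PP(|\Delta-b|>u)\le2\PP(|\Delta-\Delta'|>u)$, since $b$ is a median. Finally,
\begin{align*}
 \E\min\{1,(\Delta-\Delta')^2/r^2\}
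 &\lesssim r\int_0^{1/r}\E\big[1-\cos\xi(\Delta-\Delta')\big]d\xi\\
 &\le r\int_0^{1/r}\delta\rho(\xi)^2d\xi\lesssim\delta r^{-\alpha}.
\end{align*}
This proves \eqref{eq:tail}.

(b) Put $z:=\jx/n$ and $y:=z\ell$. Let $\phi\in G$ be the piecewise linear
interpolant of $e_\xi^\lambda$ at the knots $b+\ell\Lambda_n$, continued constantly
beyond the extreme knots. Suppose that $x$ lies in the cell $[x',x'']$ between two
consecutive knots. Then $(x-x')(x''-x)\le9\ell^2T/n^2$ if $T\le1$, and
$x''-x'\le2\ell T^2/n$ if $1<T\le n$. Every point of the cell is within
$\max\{1,4|x-b|\}$ of $b$. Hence the $j$-th derivative of $e^\lambda_\xi$ is
$\lesssim\jx^je^{4\kappa|x|}$ on the cell, for $j\le2$. The usual interpolation
estimate, and the mean value theorem for $T>n$, give
\[
 e^{-4\kappa|x|}\,|e_\xi^\lambda(x)-\phi(x)|\lesssim
 \begin{cases}
 y^2T,&T\le1,\\
 \min\{1,yT^2\}^2,&1<T\le n,\\
 \min\{1,yT^2\},&T>n .
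 \end{cases}
\]
By \eqref{eq:tail} we have $\int_{\{T\le1\}}T^2dQ\lesssim\delta\ell^{-\alpha}$ and
$Q(T>u)\lesssim\delta(\ell u)^{-\alpha}$. The latter implies
\[
 \int\min\{1,y^2T^4\}\,dQ\lesssim\delta\ell^{-\alpha}\int_0^1(u/y^2)^{-\alpha/4}du
 \lesssim\delta\ell^{-\alpha}y^{\alpha/2}.
\]
Therefore
\begin{equation}\label{eq:I}
 \dist(e_\xi^\lambda,G)^2\lesssim\delta\ell^{-\alpha}(y^4+y^{\alpha/2}).
\end{equation}
If $n\ell\ge1$, then $yT^2\ge1$ for $T>n$. In that case the interpolation error is
$\lesssim e^{4\kappa|x|}y^2(T+T^4)$ for all $x$, and \eqref{eq:mom} gives
\begin{equation}\label{eq:II}
 \dist(e_\xi^\lambda,G)^2\lesssim\delta y^4\ell^{-8}=\delta z^4\ell^{-4}
 \qquad\text{if }n\ell\ge1 .
\end{equation}

(c) We sum over $k$. The numbers $s=s_k:=n\delta_k^{1/\alpha}$ form a geometric
sequence, and $h_k\jx^\alpha=(zs)^\alpha$. By \eqref{eq:I} and \eqref{eq:II},
\[
 n^\alpha m_k(\xi)\lesssim e^{-c(zs)^\alpha}\times
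 \begin{cases}
 (zs)^4+(zs)^{\alpha/2},&s\le1,\\
 z^4s^{\alpha-4},&1/n\le s\le1,\\
 z^4s^\alpha,&s>1 .
 \end{cases}
\]
If $z\ge1$, we use the first and third bounds and $z^4s^\alpha\le(zs)^{4+\alpha}$
for $s>1$. The sum over $k$ is then $\lesssim1$. If $z<1$, recall that $z\ge1/n$.
We use the three bounds for $s\le z$, for $z<s\le1$ and for $s>1$, respectively.
The three sums are $\lesssim z^\alpha$, $\lesssim z^\alpha$ and
$\lesssim z^{4-\alpha}\le z^\alpha$. Thus
\[ \sum_km_k(\xi)\lesssim n^{-\alpha}\min\{1,z\}^\alpha, \]
and Lemma \ref{lem:period} settles the periods $k\ge2$. For $k=1$ we have
$\ell_1=1$, so that $m_1\lesssim n^{-4}\jx^4e^{-c\jx^\alpha/2}$. By Lemma
\ref{lem:period} and the Cauchy--Schwarz inequality, this period contributes
$\lesssim n^{-4}\|\hat g\|_2^2\le n^{-2\alpha}\|\hat g\|_2^2$.
\end{proof}

No choice of assets has a better rate than the rolled calls, even with continuous
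trading.

\begin{theorem}\label{thm:rate}
If $X$ is of order $\alpha$ and $\theta\in[0,1]$, then
\[
 d_n(\K_\theta)\ \sim\ \sup_{f\in\K_\theta}\ac_n(f(X_1))\ \sim\ n^{-\frac\alpha2(1+\theta)} .
\]
\end{theorem}

\begin{proof}
Proposition \ref{prop:jackson} and $\min\{1,z\}^\alpha\le z^{\alpha\theta}$ give
\[
 d_{4n-1}(\K_\theta)\le\sup_{f\in\K_\theta}\ac_n(f(X_1))\lesssim n^{-\alpha(1+\theta)/2}.
\]
Since $d_n$ is non-increasing, it remains to bound $d_n$ from below. Let $Y$ consist
of $n$ assets and put $\xi_j:=2\pi j/|J_0|$ for $1\le j\le2(n+1)$. The functions
$e^{i\xi_j\cdot}$ are orthogonal in $L_2(J_0)$. Apply \eqref{eq:bessel} to the
subspace of $L_2(J_0)$ spanned by the constants and the restrictions of the jump
components of $V_{1-h}$. It shows that the average over $j$ of
$\dist(u_{\xi_j},V_{1-h})^2$ is at least $c$. Since
$\rho(\xi_j)^2\lesssim n^\alpha$, the identity \eqref{eq:char} gives a $j$ with
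$a(e^{i\xi_jX_1};Y)^2\gtrsim n^{-\alpha}$. Now use \eqref{eq:test}.
\end{proof}

The error of the rolled calls also detects the smoothness of an individual payoff.

\begin{theorem}\label{thm:besov}
Let $X$ be of order $\alpha$, $\theta\in(0,1)$ and $q\in[1,\infty]$. For $F=f(X_1)$
with compactly supported $f\in L_2(\R)$ the following assertions are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $F\in\B^\theta_{2,q}$.
\item $\big\|\big(n^{\frac\alpha2(1+\theta)-\frac1q}\,\ac_n(F)\big)_{n=1}^\infty\big\|_{\ell_q}<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{(i)$\Rightarrow$(ii)}: Proposition \ref{prop:jackson} with $\lambda=0$
and Lemma \ref{lem:Kf} give
$\ac_n(F)\lesssim n^{-\alpha/2}K(n^{-\alpha/2},F)$. This implies (ii), since the
$K$-functional is increasing and concave.
\smallskip

\underline{(ii)$\Rightarrow$(i)}: Let $f$ vanish outside $[-L,L]$ and let $n$ be
large. Choose $k$ with $n^{-\alpha}\le\delta_k<2n^{-\alpha}$, so that $\ell_k=1$
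and $t_{k-1}\ge\frac12$. We have $F_{t_k}=u(X_{t_k})$ with
$u:=\E f(\cdot+X_{h_k})$. Every gain in period $k$ is, given $\F_{t_{k-1}}$, an
element of $G_k$ evaluated at $\Delta_k$. Hence
\[
 \ac_n(F)^2\ge\int p_{t_{k-1}}(y)\,\dist_{L_2(\PP_{\Delta_k})}\big(u(y+\cdot),G_k\big)^2dy .
\]
Let $J$ be the middle third of $J_0$. Split off from $X$ a compound Poisson process
with L\'evy measure $c\one_{J_0}dx$. The increment of the rest is smaller than
$|J_0|/3$ in absolute value with probability at least $\frac12$. This shows that
$\PP(\Delta_k\in dx)\gtrsim n^{-\alpha}dx$ on $J$.

Since $b_k\to0$ and $0\notin J$, at least $cn$ cells of $b_k+\Lambda_n$ lie in $J$,
and each has length at least $3\eta$. Here $\eta:=c_1/n$ with a constant $c_1>0$.
Let $D_\eta u(x):=u(x)-2u(x+\eta)+u(x+2\eta)$. This operator annihilates affine
functions, and the elements of $G_k$ are affine on each cell. Let $E\subseteq J$ be
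the union of the initial pieces of length $\eta$ of these cells. Then $|E|\ge c$ and
\[
 \int_E|D_\eta u(y+x)|^2dx\le16\,\dist_{L_2(J)}\big(u(y+\cdot),G_k\big)^2 .
\]
We integrate against $p_{t_{k-1}}(y)dy$ and use Lemma \ref{lem:facts}(iv) to get
\[
 \int_{|w|\le L+2}|D_\eta u(w)|^2dw\lesssim n^\alpha\ac_n(F)^2 .
\]
By Minkowski's inequality, the $L_2$-norm of $u$ on $\{|w|>L+1\}$ is at most
$\PP(|X_{h_k}|>1)\|f\|_2\lesssim n^{-\alpha}\|f\|_2$. So the same bound holds for
$D_\eta u$ on $\{|w|>L+2\}$. The Fourier transform of $D_\eta u$ is
$\hat f\,e^{-h_k\psi}(1-e^{i\eta\xi})^2$, and its modulus is at least $c|\hat f|$
for $\frac12\le\eta|\xi|\le2$. Consequently,
\[
 \int_{n/2\le c_1|\xi|\le2n}|\hat f|^2d\xi\lesssim n^\alpha\ac_n(F)^2+n^{-2\alpha}\|f\|_2^2 .
\]
Let $\beta_j$ be the $L_2$-norm of $\hat f$ on $\{2^j\le c_1|\xi|<2^{j+1}\}$ for
$j\ge1$, and on $\{c_1|\xi|<2\}$ for $j=0$. For large $j$ we have shown that
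\[
 \beta_j\lesssim2^{j\alpha/2}\min_{2^j\le n<2^{j+1}}\ac_n(F)+2^{-j\alpha}\|f\|_2 .
\]
So (ii) implies $(2^{j\alpha\theta/2}\beta_j)_j\in\ell_q$. By Lemma \ref{lem:Kf},
\[ K(2^{-j\alpha/2},F)\lesssim\sum_{l\ge0}\beta_l\min\{1,2^{(l-j)\alpha/2}\}. \]
As $0<\theta<1$, Young's inequality for convolutions gives
$(2^{j\alpha\theta/2}K(2^{-j\alpha/2},F))_j\in\ell_q$, which is (i).
\end{proof}

\subsection{Finitely many trading dates}
In the next theorem $0^0:=1$.

\begin{theorem}\label{thm:dates}
Let $X$ be of order $\alpha<2$, $\theta\in(0,1]$, $N\ge1$ and
\[ \gamma:=1+\theta-(1-\theta)^{N-1}. \]
Then for each $\eps>0$ there are $c,C>0$ such that, for all $n\ge1$,
\[ c\,n^{-\alpha\gamma/2}\le d_{n,N}(\K_\theta)\le C\,n^{-\alpha\gamma/2+\eps}. \]
The upper bound is attained by European options with maturity one.
\end{theorem}

\begin{proof}
Put $r_0:=0$, $r_1:=1$ and $r_k:=r_{k-1}+(1-\theta)^{N-k}$ for $2\le k\le N$. Summing
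the geometric series gives
$\theta r_k=\theta+(1-\theta)^{N-k}-(1-\theta)^{N-1}$ for $k\ge1$. Hence
\begin{equation}\label{eq:r}
 \theta r_N=\gamma\qquad\text{and}\qquad
 (1-\theta)r_k-r_{k-1}-1=-\gamma\quad(2\le k\le N).
\end{equation}
For $k=1$ the last expression equals $-\theta\ge-\gamma$. Also
$0\le r_k-r_{k-1}\le1$.
\smallskip

\underline{Upper bound}: Let $\eps\in(0,\frac12)$, let $n$ be large, and fix an
integer $p$ with $2p\eps\ge N+4$. Let $\Gamma$ consist of the points
$\pm((1+1/n)^j-1)$, $j\ge0$, that lie in $[-n^N,n^N]$. Then
$\#\Gamma\lesssim n\log n$, and $\dist(\xi,\Gamma)\le z:=\jx/n$ for $|\xi|\le n^N$.
As assets we take the $O(n\log n)$ options
\[ X_1^j\,e_\eta^\lambda(X_1),\qquad\eta\in\Gamma,\quad0\le j<p,\quad\lambda=\pm\kappa . \]
For any net, the $k$-th increment of the price of $e_\eta^\lambda(X_1)$ is
\[
 e_\eta^\lambda(X_{t_{k-1}})\,\E e_\eta^\lambda(X_{h_k})\,
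 \big(e_\eta^\lambda(\Delta_k)-\E e_\eta^\lambda(\Delta_k)\big).
\]
The first two factors are $\F_{t_{k-1}}$-measurable and do not vanish.
Differentiating $j$ times in $\eta$ gives a triangular system with non-zero
diagonal. Hence the span $G_k$ of the constants and the functions
$x^je^\lambda_\eta(x)$ is attainable.

Let $|\xi|\le n^N$ and choose $\eta\in\Gamma$ with $|\xi-\eta|\le z$. Write
$e_\xi^\lambda=e^\lambda_\eta\,e^{i(\xi-\eta)\cdot}$. For $z\ge1$ we approximate the
last factor by a constant, and for $z<1$ by its Taylor polynomial of degree $p-1$.
Lemma \ref{lem:facts}(ii) and (iii) yield
\begin{equation}\label{eq:taylor}
 \dist(e_\xi^\lambda,G_k)^2\lesssim\delta_k\min\{z^\alpha,z^{2p}\}.
\end{equation}
Choose the net with $h_k:=n^{-\alpha(r_k-2\eps)}$ for $1\le k<N$, omitting empty
periods, and put $R_k:=n^{r_k-\eps}$. It suffices to treat
$F=e^{\lambda X_1}g(X_1)$ with $\|g\|_{H^{\alpha\theta/2}}\le1$. We leave the part of
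$g$ with frequencies $|\xi|>R_N$ unhedged. By \eqref{eq:r} this adds
$\lesssim R_N^{-\alpha\theta}\le n^{-\alpha\gamma+\alpha\eps}$ to the squared error.
So assume that $\hat g$ is supported in $[-R_N,R_N]$.

For $k<N$ and $|\xi|>R_k$ we have $m_k(\xi)\lesssim\exp(-cn^{\alpha\eps})$. For
$|\xi|\le R_1$, \eqref{eq:taylor} gives $m_1(\xi)\lesssim n^{-2p\eps}$. By Lemma
\ref{lem:period} and the Cauchy--Schwarz inequality, the first period contributes
$\lesssim R_Nn^{-2p\eps}\le n^{-4}\le n^{-\alpha\gamma}$.

For $k\ge2$ we have $t_{k-1}\ge\frac12$. If $|\xi|\le R_k$, then
$z\lesssim n^{r_k-1}$, and \eqref{eq:taylor} and \eqref{eq:r} give
\[
 m_k(\xi)\lesssim h_{k-1}z^\alpha
 \lesssim h_{k-1}\,z^{\alpha\theta}n^{\alpha(1-\theta)(r_k-1)}
 =\jx^{\alpha\theta}\,n^{-\alpha\gamma+2\alpha\eps}.
\]
By Lemma \ref{lem:period}, the total squared error is
$\lesssim n^{-\alpha\gamma+2\alpha\eps}$. As $\eps$ is arbitrary, the logarithm in
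the number of assets does not affect the claim.
\smallskip

\underline{Lower bound}: Let $Y\in(L_2)^n$ and $\tau\in\mathcal T_N$. Let $k$ be the
first index with $h_k<2^{-k}n^{-\alpha r_k}$. It exists because the last $h_k$ is
zero, and $k\ge1$ because $h_0=1$. Then $\delta_k\ge2^{-N}n^{-\alpha r_{k-1}}$. Put
$\ell:=\frac{x_0}2n^{1-r_k}$. The measure $\nu$ dominates $c\ell^{-\alpha}$ times the
uniform distribution on $[\ell,2\ell]$, and
$\delta_k\ell^{-\alpha}\gtrsim n^{\alpha(r_k-r_{k-1}-1)}$.

On an extension of the probability space we can therefore write $X=X'+X''$ with
independent L\'evy processes, where $X''$ is compound Poisson, its jumps are uniform
on $[\ell,2\ell]$, and its expected number of jumps in the $k$-th period is
\[ \omega:=c\,n^{\alpha(r_k-r_{k-1}-1)}\le1 . \]
With probability at least $\omega/e$ there is exactly one such jump in this period.
On this event let $U$ be its size, and condition on everything up to time $t_k$
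except $U$. Then $U$ is uniform on $[\ell,2\ell]$, and the $\F_{t_{k-1}}$-measurable
variables are constant. So $F_{t_{k-1}}$ plus any gain of the period is a function of
$U$ that lies in the span of $1$ and the $n$ increments of the assets. This span has
dimension at most $n+1$ and does not depend on $F$.

For $F=e^{i\xi X_1}$, the variable $F_{t_k}$ equals $e^{i\xi U}$ times a constant of
modulus $e^{-h_k\rho(\xi)^2/2}$. The frequencies $\xi_j:=2\pi j/\ell$,
$1\le j\le2(n+1)$, give orthonormal functions of $U$. They satisfy
$|\xi_j|\lesssim n^{r_k}$, so that $h_k\rho(\xi_j)^2\lesssim1$. By
\eqref{eq:bessel} there is a $j$ with
$a^{(k)}(e^{i\xi_jX_1};Y,\tau)^2\gtrsim\omega$. Now \eqref{eq:test} and
\eqref{eq:r} give
\[
 \sup_{f\in\K_\theta}a(f(X_1);Y,\tau)^2\gtrsim
 n^{\alpha((1-\theta)r_k-r_{k-1}-1)}\ge n^{-\alpha\gamma}.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Bounded payoffs}
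The numbers $d_n(\K_0)$ are the same whether the price is modelled by $X$ or by
$e^X$. For the usual models we obtain the following table, where $\nu_c$ is the
non-atomic part of $\nu$.
\medskip

\begin{center}
\begin{tabular}{|l|c|c|}\hline
Model & $\rho(\xi)^2$ as $|\xi|\to\infty$ & $d_n(\K_0)$\\ \hline
Merton, Kou & $\sim|\xi|^2$ & $\sim n^{-1}$\\
CGMY with index $\alpha\in(0,2)$ & $\sim|\xi|^\alpha$ & $\sim n^{-\alpha/2}$\\
normal inverse Gaussian, Meixner & $\sim|\xi|$ & $\sim n^{-1/2}$\\
variance gamma & $\sim\log|\xi|$ & $\ge1/20$\\
compound Poisson, $\nu_c\ne0$ & bounded & $\ge e^{-2\nu(\R)}\sqrt{\nu_c(\R)}$\\ \hline
\end{tabular}
\end{center}
\medskip

The first three rows follow from Theorem \ref{thm:rate}, and the last from
\eqref{eq:cp}. For the variance gamma process $|B(R)|$ grows faster than any power
of $R$, so (D) fails. Every process with $\sigma>0$ satisfies (D). So do the
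polynomially tempered stable processes of \cite[Section 4]{GGL}, although they have
no exponential moment.

\begin{example}
Smooth transition densities do not imply approximate completeness. Let $\sigma=0$
and $\nu(dx)=|x|^{-1}\log(1/|x|)\one_{\{0<|x|<1\}}dx$. Then
$\rho(\xi)^2\sim(\log|\xi|)^2$ at infinity, so $X_t$ has a $C^\infty$ density for
each $t>0$. But $|B(R)|\ge e^{cR}$ for large $R$. Hence $d_n(\K_0)\ge1/20$ for all
$n$.
\end{example}

\subsection{Digital options}
Let $X$ be of order $\alpha$ and $f=\one_{(K,\infty)}$. The function
$g=f/\cosh(\kappa\cdot)$ is integrable and of bounded variation, so
$|\hat g(\xi)|\lesssim\jx^{-1}$. Proposition \ref{prop:jackson} gives, for $n\ge2$,
\[
 \ac_n(\one_{(K,\infty)}(X_1))\lesssim
 \begin{cases}
 n^{-\alpha},&\alpha<1,\\
 n^{-1}\sqrt{\log n},&\alpha=1,\\
 n^{-(1+\alpha)/2},&\alpha>1 .
 \end{cases}
\]
For $\alpha>1$ and $K<K'$, Lemma \ref{lem:Kf} shows that $\one_{(K,K']}(X_1)$
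belongs to $\B^{1/\alpha}_{2,\infty}$ but not to $\B^{1/\alpha}_{2,q}$ for any
$q<\infty$. By Theorem \ref{thm:besov}, the exponent $(1+\alpha)/2$ is therefore
exact for the rolled calls applied to this payoff.

\begin{remark}
Theorem \ref{thm:dates} determines the exponent only. It leaves open the exact
order of the factor $n^{o(1)}$, and it does not cover trading at stopping times.
The lower bounds in Theorems \ref{thm:class} and \ref{thm:rate} hold for continuous
trading, and hence for stopping times as well.
\end{remark}

\end{document}
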